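\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rs}{\mathfrak{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

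\title{Word Equations over Partially Commutative Structures:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a system of equations with recognizable constraints over a trace
monoid with involution, or over its quotient group. Diekert, Je\.z, Kufleitner
and Thumm proved that the solutions form an EDT0L language, described by an
automaton which can be built in nondeterministic quasi-linear space and which
has a cycle exactly when there are infinitely many solutions. We give a short,
self-contained proof. Partial commutation is removed in one step, by sorting
the positions of a trace according to an explicit integer vector. The
resulting word equations are solved with a single compression rule.

The proof also improves the bounds. Their dependence on the number $m$ of
resources drops from $2^{\Oh(m^2)}$ to a polynomial. Hence satisfiability and
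finiteness are in $\PSPACE$ even if the commutation relation belongs to the
input.
\end{abstract}

\section{Introduction}\label{sec:intro}

Trace monoids and graph groups arise from free monoids and free groups when
some pairs of generators are allowed to commute. For equations over these
structures one can ask whether there is a solution, whether there are
infinitely many, and what the set of all solutions looks like. The main theorem
of Diekert, Je\.z, Kufleitner and Thumm~\cite{DJKT} answers the three questions
together. It produces a nondeterministic finite automaton (NFA) whose
transitions are labeled by endomorphisms, and the solutions are the images of
some distinguished letters under the accepted endomorphisms. The proof
in~\cite{DJKT} interleaves compression with the removal of partial commutation,
one set of resources after another, and the paper is about eighty pages long.

We prove the theorem in full, with constraints, self-involuting letters, the
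space bound and the cycle criterion. Our proof separates the two tasks.

First, every position $p$ of a trace receives a vector. Its $r$-th coordinate
is the number of positions below $p$ using resource $r$, minus the number of
those above $p$. Sorting these vectors lexicographically gives a normal form
which visibly commutes with the involution. The normal form of a product is
obtained from those of its factors by rearranging polynomially many pieces.
So every solution in traces comes from a solution of a small system in words.

Second, we solve such systems by recompression. There is one compression rule:
pick a pair $ab$, and contract all occurrences of $ab$ and $\bar b\bar a$. It
covers pairs, blocks and self-involuting letters alike. Soundness is checked
directly in the given trace monoid, and words are needed only for completeness.

\subsection{Related work}

Makanin~\cite{Mak77} proved that solvability of word equations is decidable,
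and Plandowski~\cite{Pla04} placed the problem in $\PSPACE$. Equations over
trace monoids without involution were reduced to word equations by
Matiyasevich~\cite{Mat97}; see~\cite{DMM99} for the reduction through
lexicographic normal forms. Diekert and Muscholl~\cite{DM06} handled graph
groups with a normal form that is compatible with the involution. Their work is
the closest precursor of Section~\ref{sec:nf}. From it we take the plan of
reducing to words, and the idea of placing a position midway between its
neighbors on a chain. The counts that enter our vectors are the vector clocks
of distributed computing~\cite{Fid88,Mat89}. What we add is a closed formula
for the normal form and a polynomial bound on the number of pieces.

Recompression, that is, popping letters out of variables in order to compress
pairs and blocks, is due to Je\.z~\cite{Jez16,Jez20}. Diekert, Je\.z and
Plandowski~\cite{DJP16} extended it to involutions and constraints.
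Sections~\ref{sec:automaton} and~\ref{sec:complete} are a streamlined version
of this method. In particular, the following devices come from these works:
choosing a pair by averaging, describing block lengths by linear equations,
expanding letters that have left the equation, and a weight that forces
termination. Ciobanu, Diekert and Elder~\cite{CDE16} found the EDT0L
description for free groups, producing blocks by repeated doubling. Checking
linear equations digit by digit is a classical automata
construction~\cite{BC96}. The resource formalism and the use of steps as
letters follow~\cite{DJKT}, whose conference version is~\cite{DJK16}. The
passage from groups to monoids follows~\cite{DM06,DJKT}.

\subsection{Reading the paper}

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:main} states the
results and derives the group case. Section~\ref{sec:nf} is about traces only
and can be read by itself. The automaton is defined and shown to be sound in
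Section~\ref{sec:automaton}, and shown to be complete in
Section~\ref{sec:complete}. Section~\ref{sec:proof} collects the bounds.

No earlier theorem about equations is used. The main theorem relies on two
textbook results: the projection lemma for traces, (T1) below, and the closure
of nondeterministic space under complement~\cite{Imm88,Sze88}.

\subsection{An application for RAAGs and RACGs}

Let $A$ be a finite set with involution, and let $I\subseteq A\times A$ be
irreflexive and symmetric with $(a,b)\in I\Leftrightarrow(\bar a,b)\in I$. Put
\[
 M(A,I)=A^*/\{ab=ba\mid (a,b)\in I\},\qquad
 G(A,I)=M(A,I)/\{a\bar a=1\mid a\in A\}.
\]
The groups $G(A,I)$ include all finitely generated right-angled Artin and
Coxeter groups. By Corollary~\ref{cor:uniform}, solution sets in $M(A,I)$ and
$G(A,I)$ are EDT0L, and satisfiability and finiteness are in $\PSPACE$ with
$(A,I)$ as part of the input. For this uniform problem the bound
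of~\cite{DJKT} is exponential space.

\section{Preliminaries}\label{sec:prel}

\subsection{Resource monoids}

An \emph{involution} on a set is a map $x\mapsto\bar x$ with $\bar{\bar x}=x$.
Fixed points are allowed and are called \emph{self-involuting}. In a monoid we
require $\ov{xy}=\bar y\bar x$. A \emph{morphism} is a homomorphism that
respects the involution.

Let $\Rs=\{1,\dots,m\}$ be a set of \emph{resources}. A \emph{resource
alphabet} $(A,\rho)$ is a finite set with involution in which every letter
\emph{uses} a nonempty set $\rho(a)=\rho(\bar a)\subseteq\Rs$. It defines the
monoid with involution
\[
 \M=M(A,\rho)=A^*/\{ab=ba\mid\rho(a)\cap\rho(b)=\emptyset\},
\]
whose elements are \emph{traces}. We extend $\rho$ to traces by taking unions.
Every $M(A,I)$ has this form with $m\le|A|^2$: the resources are the sets
$\{a,\bar a,b,\bar b\}$ with $(a,b)\notin I$, and a letter uses those that
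contain it.

A \emph{step} is a nonempty set of letters with pairwise disjoint resources. It
has at most $m$ elements. The steps form an alphabet $\Sigma$ with involution,
which contains $A$ as the set of singletons. Multiplying out gives a morphism
$\Sigma^*\to\M$, called \emph{evaluation}.

\subsection{Traces and their positions}

The positions of a word are partially ordered by the transitive closure of the
relation ``$p$ is to the left of $q$, and their letters share a resource''.
This labeled order depends only on the trace. An \emph{$r$-position} is one
whose letter uses $r$. The $r$-positions form a chain, and the word they spell
is the \emph{$r$-projection} of the trace. We write $\down p=\{q\mid q\le p\}$
and $\up p=\{q\mid q\ge p\}$, and $\rho(H)$ for the set of resources used by a
set $H$ of positions. Factors are identified with their sets of positions. We
use the following facts; see~\cite{DR95}.
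\begin{itemize}
\item[(T1)] Two traces are equal if their $r$-projections are equal for all
$r\in\Rs$.
\item[(T2)] If $z=z_1xz_2$, then the order of $x$ is the restriction of the
order of $z$. For $q\in z_1$ and $p\in x$ we have $q<p$ if and only if
$\rho(\up q\cap z_1)$ meets $\rho(\down p\cap x)$. The dual statement holds for
$z_2$.
\item[(T3)] The trace $\bar z$ arises from $z$ by reversing the order and
applying the involution to the letters.
\end{itemize}
The last two are immediate from the definition of the order.

\subsection{EDT0L languages}

Let $(\widehat C,\rho)$ be a resource alphabet containing $(A,\rho)$. An
\emph{$A$-endomorphism} of $M(\widehat C,\rho)$ is a morphism $h$ of this
monoid into itself that fixes $A$ and satisfies $\rho(h(x))\subseteq\rho(x)$.
Let $\cA$ be an NFA whose transitions carry such maps. Then $L(\cA)$ is the set
of compositions $h_1\circ\dots\circ h_j$ along accepting paths. By Asveld's
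characterization~\cite{Asv77}, the EDT0L languages are the sets obtained by
applying all maps accepted by such an NFA to a fixed word. A tuple
$(h(d_1),\dots,h(d_k))$ can be encoded as $h(d_1\#\cdots\#d_k)$ with a new
separator $\#$.

\section{The main results}\label{sec:main}

\subsection{Free resource monoids}

A \emph{system} $\cS$ over $\M=M(A,\rho)$ consists of
\begin{itemize}
\item variables $X_1,\bar X_1,\dots,X_k,\bar X_k$ with resource sets
$\rho(X_i)\subseteq\Rs$;
\item finitely many equations $U=V$ between words over $A$ and the variables;
\item a morphism $\mu:\M\to N$ to a finite monoid with involution, and subsets
$N_1,\dots,N_k$ of $N$.
\end{itemize}
A \emph{solution} assigns traces $\sigma(X_i)$ and
$\sigma(\bar X_i)=\ov{\sigma(X_i)}$ to the variables so that all equations hold
in $\M$ and the \emph{constraints} $\rho(\sigma(X_i))\subseteq\rho(X_i)$ and
$\mu(\sigma(X_i))\in N_i$ are met. The size of $\cS$ is
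\[
 n=m+|A|+2k+\sum_{U=V}(1+|UV|).
\]
We assume that elements of $N$ have codes of $\beta$ bits. Space
$\Oh(\beta+\log n)$ is assumed to suffice for addressing the input and for
computing equality, product, involution and membership in $N_i$.

\begin{theorem}\label{thm:main}
There is a nondeterministic transducer which works in space
$\Oh(m^9\,n\,(\beta+\log n))$ and behaves as follows.

\smallskip\noindent\textbf{Input:} A system $\cS$ over $M(A,\rho)$.

\smallskip\noindent\textbf{Output:} A resource alphabet
$(\widehat C,\rho)\supseteq(A,\rho)$ with
$|\widehat C\setminus A|\in\Oh(m^8n)$, letters $d_1,\dots,d_k\in\widehat C$
with $d_i\ne\bar d_i$, and an NFA $\cA$ over the $A$-endomorphisms of
$M(\widehat C,\rho)$ such that
\begin{equation}\label{eq:main}
 \{(h(d_1),\dots,h(d_k))\mid h\in L(\cA)\}
 =\{(\sigma(X_1),\dots,\sigma(X_k))\mid\sigma\text{ solves }\cS\}.
\end{equation}
The system is solvable if and only if $L(\cA)\ne\emptyset$. It has infinitely
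many solutions if and only if $\cA$ has a directed cycle. Both properties can
be decided within the same nondeterministic space bound.
\end{theorem}

In~\cite{DJKT} the sets $N_i$ are singletons and $N$ is \emph{admissible},
which means $\beta\in\Oh(\log|N|)$ above. The bounds there are
$2^{\Oh(m^2)}n\log(n|N|)$ for the space and $2^{\Oh(m^2)}n$ for the additional
letters. So Theorem~\ref{thm:main} contains the main theorem of that paper.

\subsection{Free partially commutative groups}

Let $\G=\M/\{a\bar a=1\mid a\in A\}$. A trace is \emph{reduced} if it has no
factor $a\bar a$ with $a\in A$. Every element of $\G$ is represented by exactly
one reduced trace~\cite{Die90}. A \emph{solution in $\G$} assigns reduced
traces to the variables so that the constraints are met and the equations hold
in $\G$.

\begin{theorem}\label{thm:group}
Theorem~\ref{thm:main} holds for solutions in $\G$, with $m^{10}$ in place of
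$m^9$.
\end{theorem}

\begin{proof}
Let $\min x$ and $\max x$ be the sets of letters at the minimal and maximal
positions of $x$. Since $\rho(a)=\rho(\bar a)$, a product $xy$ of reduced traces
is reduced unless some $a\in\max x$ has $\bar a\in\min y$. Moreover,
$\min xy=\min x\cup\{a\in\min y\mid\rho(a)\cap\rho(x)=\emptyset\}$, and dually
for $\max xy$. So sending a reduced trace $x$ to $(\min x,\rho(x),\max x)$, and
all other traces to $0$, defines a morphism onto a monoid with codes of
$\Oh(m\log n)$ bits. We take its direct product with $N$ and constrain all
variables, old and new, to be reduced.

For each equation $U=V$ write $U\bar V=y_1\cdots y_s$ with single symbols
$y_j$. Replace the equation by
\[
 Z_{j-1}=P_jR_j,\qquad y_j=\bar R_jQ_j,\qquad Z_j=P_jQ_j\qquad(1\le j\le s).
\]
Here $Z_0$ and $Z_s$ denote the empty word, and the other capital letters are
new variables without further constraints. The new system has size $\Oh(n)$ and
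is read in $\M$. Its equations imply $Z_j=Z_{j-1}y_j$ in $\G$, so its solutions
restrict to solutions of $\cS$ in $\G$.

Conversely, for reduced traces $z,y$ write $z=pr$ and $y=\bar rq$ with $r$ as
long as possible. No $a\in\max p$ has $\bar a\in\min q$, so $pq$ is reduced.
By induction on $j$, every solution in $\G$ extends to a solution of the new
system; at the end we get a reduced trace representing $1$, which is empty.
There are only finitely many extensions, since $|Z_j|\le|Z_{j-1}|+|y_j|$ bounds
the lengths of the new values. Now apply Theorem~\ref{thm:main} and keep only
the letters $d_1,\dots,d_k$.
\end{proof}

Using $m\le|A|^2$ and Savitch's theorem we obtain the following.

\begin{corollary}\label{cor:uniform}
Solution sets of systems with recognizable constraints over $M(A,I)$ and
$G(A,I)$ are EDT0L. For fixed $(A,I)$ and admissible $N$, satisfiability and
finiteness are in $\NSPACE(n\log(n|N|))$. If $(A,I)$ belongs to the input and
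$\beta$ is polynomially bounded, then both problems are in $\PSPACE$.
\end{corollary}

\section{A symmetric normal form}\label{sec:nf}

\subsection{Layerings}

A \emph{layering} of a trace $z$ is a partition of its positions into a
sequence $(H_1,\dots,H_\ell)$ of nonempty \emph{layers} such that, whenever
$p<q$, the layer of $p$ comes strictly before that of $q$. Each layer is an
antichain, so its letters form a step. Thus a layering spells a word over
$\Sigma$ which evaluates to $z$. The pairs $(H_i,H_{i+1})$ are its
\emph{links}.

\begin{definition}
For a position $p$ of $z$ define $v^z(p)\in\Z^m$ by
\[
 v^z_r(p)=|\{r\text{-positions in }\down p\}|-|\{r\text{-positions in }\up p\}|.
\]
Group the positions with equal vectors, and list the groups in increasing
lexicographic order. Call this sequence $\Lambda(z)$, and let
$\nf(z)\in\Sigma^*$ be the word it spells.
\end{definition}

If $p<q$, then $v^z_r(p)\le v^z_r(q)$ for all $r$, with strict inequality for
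$r\in\rho(q)$. So $\Lambda(z)$ is indeed a layering. By (T3), the involution
changes the sign of every vector. Therefore
\begin{equation}\label{eq:sym}
 \nf(\bar z)=\ov{\nf(z)}\quad\text{for }z\in\M,\qquad\qquad
 \nf(a)=a\quad\text{for }a\in A.
\end{equation}

\begin{example}
Let $a,b$ be self-involuting with $\rho(a)=\{1\}$ and $\rho(b)=\{2\}$. Then
$\nf(a^3b^3)=a\,b\,\{a,b\}\,b\,a$. No word over $A$ representing this trace is
self-involuting, which is why steps are needed.\hfill$\diamond$
\end{example}

The \emph{profile} of a position $p$ in a factor $x$ is the pair
$(\rho(\down p\cap x),\rho(\up p\cap x))$.

\begin{lemma}\label{lem:shift}
Let $z=z_1xz_2$. The positions of $x$ have at most $2m^2$ different profiles,
and for $p\in x$ the vector $v^z(p)-v^x(p)$ depends only on the profile of $p$.
\end{lemma}

\begin{proof}
Along the chain of $r$-positions of $x$, the first component of the profile
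grows and the second shrinks. So at most $2m$ profiles occur on each of the $m$
chains. The difference $v_r^z(p)-v_r^x(p)$ is the number of $r$-positions of
$z_1$ below $p$ minus the number of $r$-positions of $z_2$ above $p$. By (T2),
the profile determines both numbers.
\end{proof}

\subsection{Crossing the border of a prefix}

A link $(H,H')$ \emph{straddles} a set $D$ of positions if $H\cup H'$ meets
both $D$ and its complement.

\begin{lemma}\label{lem:straddle}
If $D$ is downward closed in $z$, then at most $17m^6$ links of $\Lambda(z)$
straddle $D$.
\end{lemma}

\begin{proof}
For each $r\in\rho(D)$, cut $\Lambda(z)$ after the layer containing the last
$r$-position of $D$. This removes at most $m$ links and leaves at most $m+1$
segments. Let $x$ be the factor formed by one segment. The $r$-positions
outside $D$ lie above those in $D$, so the $r$-positions of $x$ lie either all
in $D$ or all outside. Hence $x\cap D$ and $x\setminus D$ share no resource,
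and no position of one set is comparable with a position of the other.

Divide each of the two sets into classes according to the profile in $x$. Fix a
class $P\subseteq x\cap D$ and a class $Q\subseteq x\setminus D$. If $r$ is not
used in $x\cap D$, then $v^x_r$ vanishes on $P$, so $v_r^z$ is constant on $P$
by Lemma~\ref{lem:shift}. Otherwise $r$ is not used in $x\setminus D$, and
$v_r^z$ is constant on $Q$. Let $v^0_r$ be this constant value. The
lexicographic order on $\Z^m$ splits into $2m+1$ intervals, namely $\{v^0\}$
and
\[
 J_{r,\pm}=\{v\mid v_j=v^0_j\text{ for all }j<r,\text{ and }\pm(v_r-v^0_r)>0\}
 \qquad(r\in\Rs).
\]
By the choice of $v_r^0$, no $J_{r,\pm}$ meets both $v^z(P)$ and $v^z(Q)$. The
two layers of a link have different vectors. So if a link meets both $P$ and
$Q$, then its two vectors lie in different intervals. There are at most $2m$
such links.

Summing over all segments and all pairs $P,Q$, at most
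$m+(m+1)(2m^2)^2\cdot2m\le17m^6$ links straddle $D$.
\end{proof}

\subsection{The normal form of a product}

The \emph{distance} between two layerings of the same trace is the number of
links that belong to exactly one of them. It satisfies the triangle inequality.
Put $K=272m^8$.

\begin{lemma}\label{lem:distance}
Let $z=x_1\cdots x_s$. The distance between $\Lambda(z)$ and the concatenation
$\Lambda(x_1)\cdots\Lambda(x_s)$ is at most $Ks$.
\end{lemma}

\begin{proof}
Color a position $p\in x_i$ by $i$ together with its profile in $x_i$. By
Lemma~\ref{lem:shift}, the two layerings induce the same ordered partition on
each color class. Call a link \emph{plain} if all positions in its two layers
have the same color.

The color of $p$ is determined by the answers to the following questions. Does
$p$ belong to $x_1\cdots x_i$? Is $p$ at most the last $r$-position of $x_i$?
Is $p$ at least the first $r$-position of $x_i$? These are at most $3ms$
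questions, and each asks for membership in a downward closed set or in the
complement of one. By Lemma~\ref{lem:straddle}, at most $51m^7s$ links of
$\Lambda(z)$ are not plain. The same argument for the single trace $x_i$ gives
at most $51m^7$ such links in $\Lambda(x_i)$. Counting the links between the
factors too, each of our two layerings has at most $68m^7s$ links that are not
plain.

Let $\cP,\cQ$ be the two layerings, in either order. Let $(G,G')$ be a plain
link of $\cP$ which is not a link of $\cQ$. Then $G$ and $G'$ are consecutive
in the ordered partition of their color class. So $G$ is contained in a layer
$H$ of $\cQ$, and $H$ has a successor $H'$. The link $(H,H')$ is not plain,
because otherwise it would equal $(G,G')$. Since $|H|\le m$, it arises in this
way from at most $m$ links $(G,G')$. Hence at most $(m+1)\cdot68m^7s$ links of
$\cP$ are missing from $\cQ$, and the distance is at most
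$2(m+1)\cdot68m^7s\le Ks$.
\end{proof}

Consider words over $\Sigma$ and some unknowns $Z$ with given resource sets
$\rho(Z)$. The \emph{$r$-projection} of such a word is obtained by deleting the
symbols that do not use $r$ and replacing each remaining step by its letter
that uses $r$. Two words \emph{match} if their $r$-projections agree for all
$r$. By (T1), matching words have the same value in $\M$ whenever each $Z$ is
replaced by a trace with resource set $\rho(Z)$.

\begin{proposition}\label{prop:words}
Let $x_1\cdots x_s=y_1\cdots y_{s'}$ in $\M$. Then there are unknowns $Z$ with
values $\sigma(Z)\in\Sigma^+$ and resource sets $\rho(Z)=\rho(\sigma(Z))$, and
matching words $U^\circ,V^\circ$ of length at most $1+K(s+s')$, such that each
unknown occurs exactly once in each of the two words and
\[
 \sigma(U^\circ)=\nf(x_1)\cdots\nf(x_s),\qquad
 \sigma(V^\circ)=\nf(y_1)\cdots\nf(y_{s'})\qquad\text{in }\Sigma^*.
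\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:distance}, the layerings $\Lambda(x_1)\cdots\Lambda(x_s)$ and
$\Lambda(y_1)\cdots\Lambda(y_{s'})$ have distance at most $K(s+s')$. Cut each
at the links that the other lacks. Each falls into at most $1+K(s+s')$ pieces.
The pieces with at least two layers are the maximal paths of common links, so
they are the same for both layerings. Replace each such piece by an unknown
whose value is the word the piece spells. Replace every other piece by its
step. This gives $U^\circ$ and $V^\circ$.

The $r$-positions within a piece are consecutive in the chain of all
$r$-positions. So the $r$-projections of $U^\circ$ and $V^\circ$ arise from
this chain by collapsing the same segments into the same unknowns.
\end{proof}

\section{The automaton and its soundness}\label{sec:automaton}

\subsection{Programs with registers}\label{sec:registers}

We describe the automaton as a nondeterministic Turing machine with additional
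\emph{registers}. A register $c$ holds a trace in $\M$, initially $1$, and
$\bar c$ stands for the involution of that trace. The machine cannot read the
registers. It can execute assignments $c:=u$, where $u$ is a word over $A$, the
registers and their involutions. The \emph{output} of an accepting run is the
final content of $k$ special registers $d_1,\dots,d_k$.

Let $\widehat C$ consist of $A$ and two letters $c\ne\bar c$ with
$\rho(c)=\Rs$ for each register. These new letters occur in no commutation
relation. So the map $c\mapsto u$, $\bar c\mapsto\bar u$, with all other
letters fixed, defines an $A$-endomorphism of $M(\widehat C,\rho)$. Label each
edge of the configuration graph by this endomorphism if it executes $c:=u$, and
by the identity otherwise. The initialization counts as a sequence of
assignments $c:=1$. From then on, by induction, the content of $c$ after a path
labeled $h_1,\dots,h_j$ is $h_1\circ\dots\circ h_j(c)$. Thus
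Equation~\eqref{eq:main} asks for a program whose outputs are exactly the
solutions of $\cS$.

The \emph{label} of a trace $x$ is $\lambda(x)=(\mu(x),\rho(x))$. The map
$\lambda:\M\to N\times2^{\Rs}$ is a morphism, and $\lambda(x)=1$ holds only for
$x=1$. The program stores the label of each register and updates it at every
assignment. To \emph{guess a label}, it guesses fewer than $2^{\beta+m}$ letters
one after another and multiplies their labels. This reaches all of
$\lambda(\M)$ in bounded time.

\subsection{Working systems}

The program keeps a \emph{working system} $E$ on its tape. It consists of
\begin{itemize}
\item a finite set $B$ of letters with involution, where fixed points are
allowed;
\item a finite set $\cY$ of \emph{unknowns} with an involution without fixed
points;
\item labels $\lambda(x)\ne1$ for $x\in B\cup\cY$, with
$\lambda(\bar x)=\ov{\lambda(x)}$;
\item a list of equations between words over $\Sigma\cup B\cup\cY$, called the
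\emph{sides}.
\end{itemize}
Its size $\|E\|$ is the sum of $1+|W|$ over all sides $W$. The elements of
$\Sigma\cup B$ are the \emph{constants}. Each set $\{c,\bar c\}\subseteq B$ owns
a register, which gives $c$ a \emph{content} $\alpha(c)\in\M$. This content does
not change as long as $c$ stays in $B$, and we always have
$\alpha(\bar c)=\ov{\alpha(c)}$ and $\lambda(\alpha(c))=\lambda(c)$. In
particular, the content of a self-involuting letter is a self-involuting trace.
Together with the evaluation of steps we get a morphism
$\alpha:(\Sigma\cup B)^*\to\M$ which erases no letter.

\begin{definition}
A \emph{trace solution} of $E$ is a map $\sigma:\cY\to\M$ respecting involution
and labels such that all equations hold in $\M$ when the constants are
evaluated by $\alpha$. Its \emph{result} is the tuple of values of the left
sides of the first $k$ equations.

A \emph{word solution} is a map $\sigma:\cY\to(\Sigma\cup B)^+$ respecting
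involution and labels such that all equations hold in the free monoid. Its
result is that of the trace solution $\alpha\sigma$.
\end{definition}

For constants $a,b$, the set $t=\{ab,\bar b\bar a\}$ is called a \emph{type}.
The types partition the words of length two. A \emph{$t$-word} is a nonempty
word all of whose factors of length two lie in $t$. The involution of a
$t$-word is a $t$-word.

\subsection{The moves}

The program executes \textsc{Start}, then any sequence of moves \textsc{Pop}
and \textsc{Contract}, and then \textsc{Finish}.

\paragraph{\textsc{Start}.}
Guess labels for $X_1,\dots,X_k$ that meet the constraints. For each equation
$U=V$ of $\cS$, guess new labeled unknowns and matching words $U^\circ,V^\circ$
over $\Sigma$ and these unknowns. The words have length at most $1+K|UV|$, and
each new unknown occurs exactly once in each of them. Write down
\[
 X_1=X_1,\ \dots,\ X_k=X_k,\qquad\text{followed by}\qquad
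 U=U^\circ,\quad V=V^\circ\quad\text{for all equations }U=V.
\]
Erase the variables with label $1$. If a variable $X$ and $\bar X$ together
occur $j>3$ times, use a separate copy $X^{(1)},\dots,X^{(j)}$ of $X$, with the
same label, at each occurrence, and append the equations $X^{(i)}=X^{(i+1)}$
for $i<j$. Put $B=\emptyset$.

\medskip
Now each pair $\{Y,\bar Y\}$ of unknowns occurs at least once and at most three
times in the sides. The moves below preserve this. The size is at most a number
$L\in\Oh(m^8n)$, which the program computes from the input. It aborts whenever
the size exceeds $13L$.

\paragraph{\textsc{Pop}.}
Guess an unknown $Y$, a constant $x$, and a label $\lambda'$ with
$\lambda(Y)=\lambda(x)\lambda'$. Replace $Y$ by $xY$ and $\bar Y$ by
$\bar Y\bar x$ in all sides. Give $Y$ the label $\lambda'$ and $\bar Y$ the
label $\ov{\lambda'}$. If $\lambda'=1$, erase $Y$ and $\bar Y$.

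\paragraph{\textsc{Contract}.}
\begin{enumerate}
\item Guess a type $t=\{ab,\bar b\bar a\}$ and a set $C$ with involution of at
most $52L$ new letters. Guess a list of \emph{facts} $c=q_1\cdots q_s$ with
$c\in C$, $s\ge2$ and $q_i\in C\cup\{a,b,\bar a,\bar b\}$, whose right sides
have total length at most $13L$.
\item Choose $t$-words $w(c)$ of length at least two for $c\in C$, such that
$w(\bar c)=\ov{w(c)}$ and such that all facts become identities between words.
Add $C$ to $B$, with contents $\alpha(c)=\alpha(w(c))$.
\item Perform some pops, at most one for each unknown.
\item Replace some disjoint factors $q_1\cdots q_s$ of the sides by $c$, where
$c=q_1\cdots q_s$ is a fact.
\item Abort unless $\|E\|$ is smaller than before the move and, for each
$c\in C$, one of $c,\bar c$ occurred in a side after item~3 or after item~4.
Remove from $B$ all pairs $\{c,\bar c\}$ that no longer occur in a side, and
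release their registers.
\end{enumerate}

\paragraph{\textsc{Finish}.}
Check that there are no unknowns and that the two sides of each equation are
the same word. Assign the left side of the $i$-th equation to $d_i$ for
$i\le k$, and accept.

\medskip
The words $w(c)$ may be too long to be stored, so item~2 needs an
implementation.

\begin{lemma}\label{lem:load}
Item~2 can be carried out with one auxiliary register and $\Oh(L)$ symbols,
labels and counters of $\Oh(\log L)$ bits. Every valid choice of $w$ is realized
by some computation, and every successful computation realizes a valid choice.
Its running time is bounded in terms of $\cS$ and $\max_c|w(c)|$.
\end{lemma}

\begin{proof}
The rules $f(a)=b$ and $f(\bar b)=\bar a$ define a partial map, since
$a=\bar b$ implies $b=\bar a$. A word is a $t$-word if and only if $f$ maps each
letter but the last to the next one. So a $t$-word is determined by its first
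letter and its length.

Consider the three factors of length two in a $t$-word of length four. If two
consecutive ones are equal, then $a=b$. Otherwise $ab$ and $\bar b\bar a$ follow
each other in both orders, and then $a=\bar a$ and $b=\bar b$. If neither of
these two cases applies to $a,b$, then all $t$-words have length at most three,
and we guess and check $w$ explicitly.

In both cases, $f$ is a permutation of $\{a,b,\bar a,\bar b\}$ with
$f^2=\mathrm{id}$. We look for words
\[
 w(c)=(x_c\,f(x_c))^{e_c}\,x_c^{\,\varepsilon_c}
 \qquad\text{with }e_c\ge1\text{ and }\varepsilon_c\in\{0,1\}.
\]
Guess all $x_c$ and $\varepsilon_c$. For the four old letters $q$ put $x_q=q$,
$\varepsilon_q=1$ and $e_q=0$. These data fix the first letter, the last letter
and the parity of each word. So we can check at once that $w(\bar c)$ and
$\ov{w(c)}$ have the same first letter and parity. For each fact we can also
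check that the right side is a $t$-word with the same first letter and parity
as the left side. What remains are the conditions $e_c=e_{\bar c}\ge1$ and, for
each fact, an equation
\[
 e_c=e_{q_1}+\dots+e_{q_s}+\gamma,\qquad\text{where }
 \gamma=\tfrac12(\varepsilon_{q_1}+\dots+\varepsilon_{q_s}-\varepsilon_c)
 \in\{0,\dots,s\}.
\]

Pick one letter $c$ from each set $\{c,\bar c\}\subseteq C$ and set its register
to $1$. Set the auxiliary register to $g:=ab$. Then repeat the following round.
\begin{itemize}
\item Guess the next binary digit $\delta_c=\delta_{\bar c}$ of every $e_c$,
starting with the least significant one. The old letters have digit $0$.
\item For each fact replace $\gamma$ by
$\frac12(\delta_{q_1}+\dots+\delta_{q_s}+\gamma-\delta_c)$, and abort if this is
not an integer. The value stays in $\{0,\dots,s\}$.
\item For each picked letter $c$ with $\delta_c=1$, execute $c:=cg$ if
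$x_cf(x_c)=ab$, and $c:=c\bar g$ otherwise. Then execute $g:=gg$.
\end{itemize}
The loop may stop after a round with a nonzero digit, provided that every $e_c$
has had a nonzero digit and all carries $\gamma$ are $0$. It can stop exactly
when the digits describe a solution of the remaining conditions. Finally,
execute $c:=cx_c$ for the picked letters with $\varepsilon_c=1$. Now $c$
contains $\alpha(w(c))$. The number of rounds is the binary length of
$\max_ce_c$.
\end{proof}

\subsection{Soundness}

\begin{proposition}\label{prop:sound}
The output of every accepting run is a solution of $\cS$. The length of the run
is bounded in terms of $\cS$ and this output.
\end{proposition}

\begin{proof}
We follow the run backwards. The last working system has the empty trace
solution, and its result is the output. If $\sigma'$ is a trace solution after
a pop, then $\sigma(Y)=\alpha(x)\sigma'(Y)$ defines one before the pop; here
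$\sigma'(Y)=1$ if $Y$ was erased. Facts are true in $\M$, so item~4 of
\textsc{Contract} does not change the value of any side. Hence all working
systems of the run have trace solutions, and every side has the same value
throughout.

In the first working system all copies of $X_i$ have the same value
$\sigma(X_i)$; put $\sigma(X_i)=1$ if $X_i$ was erased. These values form the
output, and their labels guarantee the constraints. Since $U^\circ$ and
$V^\circ$ match, $\sigma(U)=\sigma(U^\circ)=\sigma(V^\circ)=\sigma(V)$. So
$\sigma$ solves $\cS$.

Let $T$ be the total length of the values of all sides. Each such value is of
the form $\sigma(X_i)$, $\sigma(U)$ or $\sigma(V)$, so $T$ is bounded in terms
of $\cS$ and the output. Every pop shortens the value of an unknown that occurs
in a side. So there are at most $T$ pops. Every contraction decreases $\|E\|$,
so at most $13L$ contractions can follow each other directly. By item~5, each
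new letter $c$ satisfies $|w(c)|\le|\alpha(c)|\le T$. So
Lemma~\ref{lem:load} bounds the duration of every contraction. The other moves
take a time bounded in terms of $\cS$.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{lemma}\label{lem:contract}
Let $E$ be a working system reached by the program, with
$8L<\|E\|\le11L$, and let $\sigma$ be a word solution. Then some move
\textsc{Contract} leads to a smaller working system with a word solution
$\sigma'$ such that the result is unchanged and
$|\alpha\sigma'(Y)|\le|\alpha\sigma(Y)|$ for all remaining unknowns.
\end{lemma}

\begin{proof}
\emph{Choosing the type.} Let $\eta$ be the number of sides and $\nu$ the number
of occurrences of unknowns. Neither number ever increases, so $\eta+\nu\le L$.
The sides contain at least $\|E\|-2\eta$ pairs of adjacent symbols, and at most
$2\nu$ of them involve an unknown. Hence more than $6L\ge6\nu$ pairs consist of
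two constants. Let $g_t$ be the number of those that have type $t$.

Call an unknown $Y$ \emph{$t$-open} if some side, or the involution of some
side, has a symbol $x$ directly before an occurrence of $Y$ such that the last
letter of $\sigma(x)$ and the first letter of $\sigma(Y)$ form a word in $t$.
Let $o_t$ be the number of $t$-open unknowns. The sides and their involutions
contain $2\nu$ occurrences of unknowns, and each occurrence accounts for at most
one type. Thus $\sum_to_t\le2\nu$, whereas $\sum_tg_t>6\nu$. Fix a type $t$ with
\[
 g_t>3o_t.
\]
For every $t$-word $u$ of length at least two, let $[u]$ be a new letter with
$\ov{[u]}=[\bar u]$ and content $\alpha(u)$. For a single letter put $[u]=u$.

\smallskip
\emph{Popping.} Go through the $t$-open unknowns $Y$, skipping those that have
been erased in the meantime. Let $u$ be the longest prefix of the current value
$\sigma(Y)$ which is a $t$-word. Pop $[u]$ from $Y$, and remove $u$ from
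$\sigma(Y)$ and $\bar u$ from $\sigma(\bar Y)$. Each pop adds at most three
symbols, so the size grows by at most $3o_t$. It also grows by at most $2\nu$,
so it stays within $13L$.

The \emph{expansion} of a side is the word obtained by applying $\sigma$ and
replacing each $[u]$ by $u$. The pops do not change the expansions. After the
pops, no factor from $t$ in an expansion crosses an end of an occurrence of an
unknown. At an end where we popped, this follows from the maximality of $u$.
Any other end has not moved and was not $t$-open.

\smallskip
\emph{Replacing.} Every word factors uniquely into maximal $t$-words, its
\emph{runs}. By the previous paragraph, a run $u$ of an expanded side either
lies inside an occurrence of an unknown or is the expansion of a factor
$q_1\cdots q_s$ of constants. In the second case, if $s\ge2$, replace this
factor by $[u]$. Each of the $g_t$ pairs counted above lies inside such a
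factor, so the size drops by at least $g_t$. The resulting system $E'$ is
therefore smaller than $E$.

Let $C$ consist of the new letters that were popped or put in, together with
their involutions. Take the replacements $[u]=q_1\cdots q_s$ as facts, and let
$w([u])=u$. These choices respect the bounds in item~1, so we have described a
legal move \textsc{Contract}.

\smallskip
\emph{The new solution.} For a word $y$, let $\kappa(y)$ be obtained by
replacing each run $u$ by $[u]$. Then $\kappa(\bar y)=\ov{\kappa(y)}$ and
$\alpha\kappa(y)=\alpha(y)$. Substituting $\kappa\sigma(Y)$ for each unknown $Y$
turns a side of $E'$ into the $\kappa$-image of the corresponding expansion.
So this substitution satisfies all equations of $E'$ as identities between
words.

The words $\kappa\sigma(Y)$ may contain letters $c$ that are not constants of
$E'$. Replace every such letter by $\nf(\alpha(c))\in\Sigma^+$.
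By~\eqref{eq:sym} this replacement is a morphism, also when $c=\bar c$. It fixes
the constants of $E'$ and preserves values in $\M$. We obtain the required word
solution $\sigma'$.
\end{proof}

\begin{proposition}\label{prop:complete}
Every solution of $\cS$ is the output of an accepting run.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be a solution. For each equation $U=V$, the symbols of $U$ and of
$V$ give two factorizations of the trace $\sigma_0(U)=\sigma_0(V)$. Apply
Proposition~\ref{prop:words} to them. In \textsc{Start}, guess the resulting
words $U^\circ,V^\circ$ and the true labels. Give each variable $X$ and its
copies the value $\nf(\sigma_0(X))$, and give the new unknowns their values from
the proposition. By~\eqref{eq:sym}, this is a word solution. Its result is
$(\sigma_0(X_1),\dots,\sigma_0(X_k))$.

We maintain a working system $E$ with $\|E\|\le11L$ and a word solution $\sigma$
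with this result. Suppose that an unknown $Y$ remains. If $\|E\|\le8L$, pop the
first letter of $\sigma(Y)$; the size grows by at most $3\le3L$. If
$\|E\|>8L$, apply Lemma~\ref{lem:contract}. In both cases the pair
\[
 \Bigl(\,\sum_{Y\in\cY}|\alpha\sigma(Y)|,\ \|E\|\Bigr)
\]
decreases lexicographically. So eventually no unknown remains. Then the two
sides of each equation are the same word, and \textsc{Finish} outputs the
result.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

The program uses $\Oh(L)=\Oh(m^8n)$ registers, which gives the bound on
$\widehat C$. It stores $\Oh(L)$ symbols, labels and counters. A step takes
$\Oh(m\log n)$ bits, a label $\beta+m$ bits, and each of the other items
$\Oh(\log L)=\Oh(\log n)$ bits. So a configuration fits into
$\Oh(m^9n(\beta+\log n))$ bits.

Let $\cA$ be the part of the labeled configuration graph that lies on accepting
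paths. By Section~\ref{sec:registers} and Propositions~\ref{prop:sound}
and~\ref{prop:complete}, it satisfies Equation~\eqref{eq:main}. In particular,
$\cS$ is solvable if and only if $L(\cA)\ne\emptyset$.

If $\cA$ has no directed cycle, then it has finitely many accepting paths, and
so $\cS$ has finitely many solutions. If $\cA$ has a directed cycle, then the
cycle can be inserted into an accepting path any number of times. So there are
accepting runs of unbounded length. By Proposition~\ref{prop:sound}, they have
infinitely many different outputs, all of which are solutions.

Reachability in the configuration graph can be verified nondeterministically in
the space of a few configurations. So can non-reachability, by the theorem of
Immerman and Szelepcs\'enyi~\cite{Imm88,Sze88}. The transducer runs through all
configurations and edges, decides for each whether it lies on an accepting
path, and prints those that do. Emptiness of $\cA$ and the existence of a cycle
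in $\cA$ are reachability questions of the same kind. This proves
Theorem~\ref{thm:main}.\qed

\section{Conclusion and outlook}

In the proof, partial commutation is removed once, by
Proposition~\ref{prop:words}. Afterwards the program only substitutes and
replaces equals by equals, and the normal form is needed again only to spell
out letters that have left the system. This is what keeps the dependence on the
resources polynomial.

We have not optimized the exponents. It would be interesting to know the true
order of the distance in Lemma~\ref{lem:distance}. The argument says nothing
about the conjecture in~\cite{DJKT} that satisfiability and finiteness are
$\mathsf{NP}$-complete for a natural class of constraints.

\end{document}
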